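\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\sprod}[1]{\langle #1\rangle}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
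\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Horospherical cones: volume minimization]{Horospherical cones: volume minimization through a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Horospherical cones, Conical Calabi--Yau metrics, Volume minimization, Maximum principle.}

\begin{document}

\begin{abstract}
We give a short proof of Nghiem's theorem that volume minimization, K-stability and the existence of a conical Calabi--Yau metric are equivalent on a $\Qbb$-Gorenstein horospherical cone. One explicit barrier on the open orbit gives both the uniform estimate and the smoothness of the metric on the whole regular locus. The construction uses no resolution of singularities, no approximating equations and no capacity estimates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}

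Martelli, Sparks and Yau \cite{MSY08} found that the Reeb vector of a Ricci-flat K\"ahler cone must minimize a volume function. On toric cones this condition is also sufficient. This is due to Futaki--Ono--Wang \cite{FOW09} for isolated singularities and to Berman \cite{Ber20} in general. Nghiem extended the result to horospherical cones, whose open orbit is a torus bundle over a flag variety.

\begin{thm}[{\cite{Ngh22b}}]\label{main}
Let $Y$ be a $\Qbb$-Gorenstein $G$-horospherical cone, $T_H$ its torus of $G$-equivariant automorphisms, and $\xi$ a normalized Reeb vector. The following conditions are equivalent.
\begin{enumerate}
\item $Y$ carries a $\xi$-conical Calabi--Yau metric.
\item $(Y,T_H,\xi)$ is K-stable.
\item $\xi$ minimizes the Duistermaat--Heckman volume among normalized Reeb vectors.
\end{enumerate}
\end{thm}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold on every Fano cone, so the content of the theorem is $(3)\Rightarrow(1)$. The proof in \cite{Ngh22b} first solves a real Monge--Amp\`ere equation on the open orbit by adapting \cite{BB13}. It bounds the solution by a weighted Sobolev inequality and extends it through a toroidal model. Smoothness at regular points outside the open orbit is the subject of a separate paper \cite{Ngh22a}. That paper passes to a resolution, develops pluripotential theory on degenerate Sasakian manifolds, and proves uniform and Laplacian estimates for a family of approximate solutions. A later approach \cite{Ngh24} computes K-stability for all spherical cones and appeals to the general Yau--Tian--Donaldson theorem \cite{HL23,Li21}. See also \cite{LLW22} for the corresponding criterion on spherical Fano varieties.

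We work with the solution on the open orbit itself. Let $u$ be its conical potential. We write down a bounded function whose Laplacian tends to $+\infty$ at the boundary of the orbit. It follows that for each $\theta>0$ there is a compact subset $Z$ \emph{of the open orbit} such that
\[
\sup_{\{u=1\}}h\ \le\ \theta\sup_{\{|\log u|\le1\}}h^++\sup_Zh^+
\]
for all subharmonic functions $h$ that are bounded above (Lem.~\ref{maxp}). We use this inequality twice. Applied to monomials, it gives the uniform estimate. Applied to second differences of $u$ along an algebraic vector field, it gives the Laplacian estimate, because $u$ is already smooth near $Z$. These two applications replace the Sobolev inequality, the toroidal model and the use of \cite{Ngh22a}. They also show that algebraic vector fields have bounded length near every point of $Y$, singular or not.

The tools quoted for $(3)\Rightarrow(1)$ are the Vinberg--Popov description of $Y$ (Thm.~\ref{VP}) and classical interior regularity theory (Thm.~\ref{local}). The real Monge--Amp\`ere equation is solved in full below. For $(1)\Rightarrow(2)$ we quote the same general theorem as \cite{Ngh22b} (Thm.~\ref{LWX}), and we claim no simplification of that implication.

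Several ideas come from earlier work. The reduction to a polytope is that of \cite{Ber20,Ngh22b}, and the curvature formula is a case of Delcroix's \cite{Del20}. Second differences along biholomorphisms were used by Bedford--Taylor \cite{BT76}. Bounded barriers with large Laplacian near a divisor are familiar for metrics with cone angles \cite{Jef00,GP16}. Section~\ref{variational} is a short version of known arguments, which are credited there. Our contribution is Lem.~\ref{maxp} and its two applications.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{cones} describes horospherical cones and turns volume minimization into a barycenter condition.
\item Section~\ref{CY} reduces the problem to a real equation, proves the two estimates and deduces Theorem~\ref{main}. The real equation is solved at the end of the section.
\item Section~\ref{examples} checks the normalizations on two known examples.
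\end{itemize}

\subsection{Notations}
\begin{itemize}
\item $G$ is a connected complex reductive group and $K$ a maximal compact subgroup. Roots and weights refer to a Borel subgroup and to a maximal torus complexified from $K$.
\item $\sprod{\cdot,\cdot}$ is the pairing of dual spaces, and $h^+=\max(h,0)$. We abbreviate plurisubharmonic to psh.
\item $\partial\phi$ and $\phi^*$ are the subdifferential and the Legendre transform of a convex function $\phi$.
\item $c$ and $C$ are positive constants that may change from line to line.
\end{itemize}

\section{Horospherical cones}\label{cones}

\subsection{Structure and orbits}

\begin{defn}
Let $Y$ be a normal affine $G$-variety of dimension $n\ge1$ with an open orbit $Y^\circ=G/H$, where $H$ contains a maximal unipotent subgroup. We call $Y$ a \emph{horospherical cone} if the torus $T_H=\operatorname{Aut}_G(Y)^0$ has a fixed point.
\end{defn}

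\begin{thm}[{\cite{VP72}}]\label{VP}
There are simple $G$-modules $V_1,\dots,V_k$, with nonzero highest weights $\lambda_i$ and highest weight vectors $v_i$, such that
\[
Y^\circ=G\cdot(v_1+\dots+v_k),\qquad Y=\overline{Y^\circ}\subset V:=V_1\oplus\dots\oplus V_k.
\]
If $\Mcal$ is the lattice and $\Ccal$ the convex cone generated by the $\lambda_i$, then $\Cbb[Y]=\bigoplus_{\lambda\in\Ccal\cap\Mcal}V(\lambda)^*$. The torus $T_H=\Hom(\Mcal,\Cbb^*)$ acts on $V_i$ by the character $\lambda_i$. It makes $Y^\circ$ a principal bundle over $G/Q$, where $Q$ is the parabolic subgroup stabilizing all the lines $\Cbb v_i$.
\end{thm}

The cone $\Ccal$ contains no line. Otherwise $\Cbb[Y]$ would contain a unit of nonzero $T_H$-weight, which would have to vanish at the fixed point.

Let $\Ncal$ be the dual lattice of $\Mcal$ and $r$ its rank. Let $\Phi$ be the set of positive roots $\alpha$ with $\alpha^\vee|_{\Mcal}\ne0$. Then $|\Phi|=\dim G/Q=n-r$. The \emph{Duistermaat--Heckman polynomial} is
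\[
P(p)=\prod_{\alpha\in\Phi}\sprod{p,\alpha^\vee},\qquad p\in\Mcal_\Rbb,
\]
and each of its factors is positive on $\Int\Ccal$.

Choose $K$-invariant Hermitian norms with $|v_i|=1$. By the Iwasawa decomposition, each $y\in Y^\circ$ lies in the $K$-orbit of $\sum e^{\sprod{\lambda_i,x}/2}v_i$ for some $x\in\Ncal_\Rbb$. This $x$ is determined by
\[
|y_i|^2=e^{\sprod{\lambda_i,x}},\qquad 1\le i\le k.
\]
Thus $x:Y^\circ\to\Ncal_\Rbb$ is a smooth proper surjection whose fibers are the $K$-orbits. We identify $K$-invariant functions on $Y^\circ$ with functions of $x$. Properness also shows that $Y^\circ=\{y\in Y: y_i\neq0\text{ for all }i\}$.

\subsection{Canonical volume form and Reeb vectors}

A \emph{Reeb vector} is a $\xi\in\Ncal_\Rbb$ such that all $a_i:=\sprod{\lambda_i,\xi}$ are positive. It generates dilations $\delta_s(y)=(e^{sa_i/2}y_i)_i$ in $T_H$, and $x\circ\delta_s=x+s\xi$.

From now on $\ell K_Y$ is Cartier for some $\ell\geq1$. An integral Reeb vector grades $\Cbb[Y]$ positively. Hence the units of $\Cbb[Y]$ are constant, and the graded invertible module $H^0(Y,\ell K_Y)$ is free. A generator $\Theta$ is therefore an eigenvector of $G\times T_H$. Write its $T_H$-weight as $\ell\beta$, with $\beta\in\Mcal_\Qbb$. The \emph{canonical volume form} $dV=|\Theta|^{2/\ell}$ on $Y_\reg$ is defined up to a constant. It is $K$-invariant, and $t^*dV=|t^\beta|^2dV$ for $t\in T_H$.

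We call $\xi$ \emph{normalized} if $\sprod{\beta,\xi}=n$. This is forced by homogeneity in Defn.~\ref{defCY}. In the notation of \cite{Ngh22b}, $\Ccal$ corresponds to $\Ccal_Y^\vee$, and $\xi$ is the opposite Reeb vector $\xi_-$, up to a fixed scaling.

\subsection{Volume and K-stability}

The \emph{Duistermaat--Heckman volume} is
\[
\vol(\xi)=\int_{\Ccal\cap\{\sprod{\cdot,\xi}\le1\}}P(p)\,dp=\frac1{n!}\int_\Ccal e^{-\sprod{p,\xi}}P(p)\,dp.
\]
By Weyl's dimension formula it is a constant multiple of the algebraic volume
\[
\lim_{t\to0^+}t^n\sum_{\lambda\in\Ccal\cap\Mcal} e^{-t\sprod{\lambda,\xi}}\dim V(\lambda).
\]
For a normalized $\xi$, we define a polytope with nonempty interior in $\xi^\perp$, and a weight on it, by
\[
\Delta=\{q\in\xi^\perp:\beta+q\in\Ccal\},\qquad g(q)=cP(\beta+q),\qquad\int_\Delta g\,dq=1.
\]

\begin{lem}\label{bary}
A normalized Reeb vector $\xi$ minimizes the volume if and only if $d_\xi\vol$ is proportional to $\beta$, and this holds if and only if $\int_\Delta q\,g(q)\,dq=0$.
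\end{lem}

\begin{proof}
The second expression for $\vol$ shows that it is smooth and strictly convex. This gives the first equivalence. Differentiating and substituting $p=s(\beta+q)$, with $s>0$ and $q\in\Delta$, gives $-d_\xi\vol=c\,(\beta+\int_\Delta qg\,dq)$. The integral lies in $\xi^\perp$, while $\beta$ does not.
\end{proof}

The cone $Y$ is klt \cite{Pas17}, so it is a Fano cone in the sense of \cite{LWX21}. A special test configuration degenerates it $T_H$-equivariantly to a Fano cone $Y_0$ with an additional $\Cbb^*$-action. Up to a positive factor and the sign convention for the generator of this action, the \emph{Futaki invariant} is the derivative along that generator, at $\xi$, of the normalized volume $\sprod{\beta,\cdot}^n\vol$ of $Y_0$. One calls $(Y,T_H,\xi)$ \emph{K-stable} if the Futaki invariant is always nonnegative and vanishes only for product configurations \cite{CS19}. This is called K-polystability in \cite{LWX21}.

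\begin{thm}[{\cite[Corollary A.4]{LWX21}}]\label{LWX}
A polarized Fano cone that carries a conical Calabi--Yau metric is K-stable.
\end{thm}

\section{Conical Calabi--Yau metrics}\label{CY}

\subsection{Preliminaries}

\begin{defn}\label{defCY}
A \emph{$\xi$-conical Calabi--Yau potential} is a $K$-invariant, locally bounded psh function $u$ on $Y$, positive outside $0$ and smooth on $Y_\reg$, such that
\[
u\circ\delta_s=e^su,\qquad(\ddb u)^n=dV\quad\text{on }Y_\reg.
\]
The form $\omega=\ddb u$ is then a Ricci-flat K\"ahler metric on $Y_\reg$, called a \emph{$\xi$-conical Calabi--Yau metric}.
\end{defn}

Besides linear elliptic theory, we need two local regularity results.

\begin{thm}\label{local}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Caffarelli \cite{Caf90a,Caf90b,Caf91})} Let $\phi$ be a continuous convex function on a convex body, constant on the boundary. Suppose that, in the interior, the measure $S\mapsto|\partial\phi(S)|$ has a density bounded between positive constants. Then $\phi$ is locally $C^{1,\alpha}$ in the interior for some $\alpha>0$. If the density is locally H\"older, then so is $D^2\phi$.
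\item[(b)] \textup{(Evans--Krylov, see \cite[Theorem 6.6]{CC95})} Let $F$ be concave and uniformly elliptic. If $f\in W^{2,p}_{\mathrm{loc}}$ for all $p<\infty$ and $F(D^2f)=0$ almost everywhere, then $f$ is locally $C^{2,\alpha}$ for some $\alpha>0$.
\end{enumerate}
\end{thm}

The reference for (b) treats viscosity solutions. A function $f$ as in (b) is one by Bony's maximum principle \cite{Lio83}.

\subsection{Curvature and the real Monge--Amp\`ere equation}

\begin{lem}\label{curv}
Each $K$-orbit in $Y^\circ$ has a point with holomorphic coordinates $(z_j,w_\alpha)$ such that, at this point and for every smooth function $f(x)$,
\begin{equation}\label{hess}
\partial f=\sum_j f_j\,dz_j,\qquad
\ddb f=\sum_{j,l}f_{jl}\,i\,dz_j\wedge d\bar z_l+\sum_{\alpha\in\Phi}\sprod{\nabla f,\alpha^\vee}\,i\,dw_\alpha\wedge d\bar w_\alpha.
\end{equation}
Moreover,
\begin{equation}\label{MA}
(\ddb f)^n=c\,e^{-\sprod{\beta,x}}P(\nabla f)\det(D^2f)\,dV.
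\end{equation}
\end{lem}

\begin{proof}
Choose mutually adjoint root vectors $e_{\pm\alpha}$ with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. Since $Y^\circ\to G/Q$ is a $T_H$-bundle, the map
\[
(z,w)\longmapsto\exp\Big(\sum_{\alpha\in\Phi}w_\alpha e_{-\alpha}\Big)\sum_ie^{\sprod{\lambda_i,z}}v_i,\qquad z\in\Ncal_\Cbb,
\]
gives local coordinates, and $\{w=0\}$ meets every $K$-orbit. Distinct weight spaces are orthogonal, and $|e_{-\alpha}v_i|^2=\sprod{\lambda_i,\alpha^\vee}$. Therefore
\[
x=z+\bar z+\sum_\alpha|w_\alpha|^2\,\alpha^\vee|_\Mcal+O(|w|^3),
\]
which proves \eqref{hess}. By $T_H$-equivariance, the density of $dV$ along $\{w=0\}$ is $ce^{\sprod{\beta,x}}$. This gives \eqref{MA}.
\end{proof}

In particular, $\sprod{p,x}$ is psh on $Y^\circ$ for every $p\in\Ccal$.

Put $E=\Ncal_\Rbb/\Rbb\xi$ and $m=\dim E=r-1$. The dual of $E$ is $\xi^\perp$. Fix a Euclidean norm on $E$, and let $\bar x$ be the class of $x$. The following theorem is proved in Section~\ref{variational}.

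\begin{thm}\label{real}
If $\int_\Delta qg\,dq=0$, there is a smooth convex function $\phi$ on $E$ such that $\phi^*$ is finite on $\Int\Delta$ and
\begin{equation}\label{realMA}
\nabla\phi(E)\subset\Int\Delta,\qquad g(\nabla\phi)\det D^2\phi=e^{-\phi}.
\end{equation}
\end{thm}

Through Section~\ref{estimates} we assume that $\xi$ minimizes the volume. By Lem.~\ref{bary} such a $\phi$ exists. Since the barycenter $0$ is interior to $\Delta$, $\phi$ tends to $+\infty$ at infinity. On $Y^\circ$ define
\begin{equation}\label{defu}
u=e^\sigma,\qquad\sigma=\frac{\sprod{\beta,x}+\phi(\bar x)}n,\qquad\omega=\ddb u.
\end{equation}
Then $u\circ\delta_s=e^su$, and
\[
\nabla u=\frac un(\beta+\nabla\phi)\in\Int\Ccal,\qquad D^2u=u\Big(\frac1nD^2\phi+\nabla\sigma\otimes\nabla\sigma\Big).
\]
As a form on $\Ncal_\Rbb$, $D^2\phi$ has kernel $\Rbb\xi$, and $\sprod{\nabla\sigma,\xi}=1$. Hence $D^2u>0$ and $\det D^2u=cu^r\det D^2\phi$, the last determinant being taken on $E$. By Lem.~\ref{curv}, $\omega$ is K\"ahler on $Y^\circ$ and
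\[
\omega^n=c\,e^{\phi}g(\nabla\phi)\det(D^2\phi)\,dV=c\,dV.
\]
We absorb this constant into $dV$. It remains to study $u$ near $Y\setminus Y^\circ$.

\subsection{A maximum principle on the open orbit}

Let $L=\tr_\omega\ddb$, so that $Lu=n$. Differentiating $\sprod{\nabla u,\xi}=u$ gives $D^2u\cdot\xi=\nabla u$. By \eqref{hess}, this implies $(\partial f,\partial u)_\omega=\sprod{\nabla f,\xi}$ for every function $f(x)$. In particular $|\partial u|^2_\omega=u$, and so
\begin{equation}\label{sigma}
uL(\sigma^2)=2+2(n-1)\sigma\le2n\quad\text{on}\quad\Omega:=\{y\in Y^\circ:|\sigma|\le1\}.
\end{equation}
Since $\sprod{\beta,x}=n\sigma-\phi(\bar x)$, the map $\bar x:\Omega\to E$ is proper.

\begin{lem}\label{barrier}
There is a smooth function $\psi:Y^\circ\to[0,1]$ such that $uL\psi\ge ce^{c|\bar x|}-n$.
\end{lem}

\begin{proof}
If $m=0$, take $\psi=0$. Otherwise let $B\subset\Int\Delta$ be a closed ball with center $0$ and radius $3\rho$, and set
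\[
u_1=c\int_Be^{\sprod{\beta+q,x}/n}\,dq,\qquad\psi=\frac{u_1}u=c\int_Be^{(\sprod{q,\bar x}-\phi(\bar x))/n}\,dq.
\]
As $\phi^*$ is bounded on $B$, we have $\psi\le1$ for $c$ small.

For each $x$, the ball $B$ contains a ball $B'$ of radius $\rho$ on which $\sprod{q,\bar x}\ge\rho|\bar x|$. The set $\beta+B'$ spans $\Mcal_\Rbb$. By compactness, the forms $\int_{B'}(\beta+q)^{\otimes2}dq$ are therefore uniformly positive definite. Also $\sprod{\beta+q,\alpha^\vee}\ge c$ on $B$. Differentiating under the integral and keeping only $B'$, we obtain
\[
D^2u_1\ge ce^{(\sprod{\beta,x}+\rho|\bar x|)/n}\,\mathrm{Id},\qquad\sprod{\nabla u_1,\alpha^\vee}\ge ce^{(\sprod{\beta,x}+\rho|\bar x|)/n}.
\]
By Lem.~\ref{curv}, $u_1$ is psh and $(\ddb u_1)^n\ge ce^{\rho|\bar x|}\omega^n$. The arithmetic--geometric mean inequality gives $Lu_1\ge ce^{\rho|\bar x|/n}$. Finally $(\partial\psi,\partial u)_\omega=\sprod{\nabla\psi,\xi}=0$, so $Lu_1=L(u\psi)=uL\psi+n\psi$.
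\end{proof}

\begin{lem}\label{maxp}
For every $\theta>0$ there is a compact set $Z\subset\Omega$ with the following property. Let $h:\Omega\to[-\infty,\infty)$ be continuous and bounded above. Suppose that $h$ is smooth with $Lh\ge0$ wherever it is finite. Then
\[
\sup_{\Omega\cap\{u=1\}}h\le\theta\sup_\Omega h^++\sup_Zh^+.
\]
\end{lem}

\begin{proof}
The set $Z=\{y\in\Omega:\theta uL\psi\le2n\}$ is compact by Lem.~\ref{barrier}. We may assume that $A:=\sup_\Omega h^+$ is positive. For $C$ large, the psh function $\sprod{\beta,x}-C=n\sigma-\phi-C$ is negative on $\Omega$, and it tends to $-\infty$ as $\bar x\to\infty$. Hence for $\eta>0$ the function
\[
h_\eta=h-A\big(\sigma^2+\theta(1-\psi)\big)+\eta\big(\sprod{\beta,x}-C\big)
\]
attains a finite maximum on $\Omega$. Outside $Z$, \eqref{sigma} gives $Lh_\eta>0$ wherever $h$ is finite. So the maximum is attained either in $Z$, where $h_\eta\le h$, or on $\{|\sigma|=1\}$, where $h_\eta\le0$. Thus $h_\eta\le\sup_Zh^+$ on $\Omega$. Restrict to $\sigma=0$ and let $\eta\to0$.
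\end{proof}

\subsection{Uniform and Laplacian estimates}\label{estimates}

\begin{prop}\label{C0}
The function $u$ extends to a continuous psh function on $V$, with
\begin{equation}\label{comparable}
c\max_i|y_i|^{2/a_i}\le u\le C\max_i|y_i|^{2/a_i}.
\end{equation}
\end{prop}

\begin{proof}
For $q\in\Int\Delta$, consider the psh function $h=e^{\sprod{\beta+q,x}/n}=u\,e^{(\sprod{q,\bar x}-\phi)/n}$. Its supremum on $\{u=1\}$ is $e^{\phi^*(q)/n}<\infty$, and its supremum on $\Omega$ is $e$ times as large. Lem.~\ref{maxp} with $\theta=1/(2e)$ gives
\[
e^{\phi^*(q)/n}\le2\sup_Zh\le C,
\]
with $C$ independent of $q$. Since $\phi^*$ is lower semicontinuous and at least $-\phi(0)$, it is bounded on all of $\Delta$.

The formula $\beta+q(s)=n\sum s_i\lambda_i/a_i$ maps the simplex $\{s_i\ge0,\ \sum s_i=1\}$ onto $\Delta$. From $\phi=\max_{q\in\Delta}(\sprod{q,\cdot}-\phi^*(q))$ we get
\[
u(y)=\max_s\ e^{-\phi^*(q(s))/n}\prod_i|y_i|^{2s_i/a_i}.
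\]
With $0^0=1$, this formula makes sense on $V$ and implies \eqref{comparable}. Each term is continuous and psh in $y$, so $u$ is lower semicontinuous. The terms are jointly upper semicontinuous in $(s,y)$ and the simplex is compact, so $u$ is also upper semicontinuous. A continuous supremum of psh functions is psh.
\end{proof}

From now on, level and sublevel sets of $u$ are taken in $Y$. They are compact by \eqref{comparable}.

\begin{prop}\label{C2}
Let $X$ be an algebraic vector field on $Y$, that is, a derivation of $\Cbb[Y]$. Then $|X|_\omega$ is bounded on $Y^\circ\cap\{u\le1\}$.
\end{prop}

\begin{proof}
A derivation is a finite sum of $T_H$-eigenvectors, so we may assume that $X$ is one. It lifts to a homogeneous polynomial vector field on $V$ preserving the ideal of $Y$. The flow $F_t$ of $X+\bar X$ therefore acts on $Y$ by local biholomorphisms. For some $\kappa\in\Rbb$ it satisfies $F_t\circ\delta_s=\delta_s\circ F_{e^{\kappa s}t}$. After rescaling $X$, the flow is defined near $\{u\le e\}$ for $|t|\le1$. Set
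\[
D_t=u\circ F_t+u\circ F_{-t}-2u,\qquad\Lambda(t)=\max_{\{u=1\}}D_t^+.
\]
Both are bounded. By homogeneity, for $|t|\le e^{-|\kappa|}$,
\begin{equation}\label{scale}
\sup_\Omega D_t^+\le e\sup_{|t'|\le e^{|\kappa|}|t|}\Lambda(t').
\end{equation}

\emph{a) $D_t$ is subharmonic up to $O(t^2)$.} Write the Lie derivative of $\Theta$ along $X$ as $\ell\gamma\Theta$. The function $\gamma$ is regular on $Y_\reg$, hence on $Y$ by normality. We have $F_t^*dV=e^{J_t}dV$ with $J_t=2\operatorname{Re}\int_0^t\gamma\circ F_\tau\,d\tau$, so $|J_t+J_{-t}|\le Ct^2$ on $\{u\le e\}$.

Let $U_t$ be the set of $y\in\{u\le e\}$ such that $y$, $F_ty$ and $F_{-t}y$ lie in $Y^\circ$. Its complement lies in a nowhere dense analytic subset, which has real codimension at least two. Moreover, the smooth hypersurface $Y^\circ\cap\{u=1\}$ is dense in $\{u=1\}$, by homogeneity. Hence $U_t$ contains dense subsets of $\{u\le1\}$ and of $\{u=1\}$.

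On $U_t$ we have $(F_{\pm t}^*\omega)^n=e^{J_{\pm t}}\omega^n$. The arithmetic--geometric mean inequality gives
\[
L(u\circ F_{\pm t})\ge ne^{J_{\pm t}/n}\ge n+J_{\pm t}.
\]
So there is a constant $C_0$ such that $L(D_t+C_0t^2u)>0$ on $U_t$ for $0<|t|\le1$.

The psh function $b=\sum\log|y_i|^2-C$ equals $-\infty$ exactly on $Y\setminus Y^\circ$. Choose $C$ so that $b\circ F_t\le0$ on $\{u\le e\}$ for $|t|\le1$. For $\eta>0$ and $t\ne0$, put
\[
h=D_t+C_0t^2u+\eta\,(b+b\circ F_t+b\circ F_{-t}).
\]
This function is continuous with values in $[-\infty,\infty)$. It is finite exactly on $U_t$, where it is smooth and $Lh>0$.

\emph{b) $\Lambda(t)\le Ct^2$.} Apply Lem.~\ref{maxp} to $h$ with $\theta=\frac12e^{-1-2|\kappa|}$, and let $\eta\to0$. The compact set $Z$ does not depend on $t$, and $u$ is smooth near $Z$. Hence $D_t\le Ct^2$ on $Z$. Using \eqref{scale}, we obtain
\[
\Lambda(t)\le Ct^2+\tfrac12e^{-2|\kappa|}\sup_{|t'|\le e^{|\kappa|}|t|}\Lambda(t')\qquad\text{for }|t|\le e^{-|\kappa|}.
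\]
For $e^{-|\kappa|}\le|t|\le1$, boundedness gives $\Lambda(t)\le Ct^2$. So for every $\eps>0$, the finite number $\Lambda_\eps=\sup_{|t|\le1}\Lambda(t)/(t^2+\eps)$ satisfies $\Lambda_\eps\le C+\Lambda_\eps/2$. Letting $\eps\to0$ gives $\Lambda(t)\le2Ct^2$.

\emph{c) Conclusion.} Since $Lh>0$ on $U_t$, the maximum of $h$ over $\{u\le1\}$ is attained on $\{u=1\}$. Letting $\eta\to0$, we get $D_t\le Ct^2$ on $\{u\le1\}$. Dividing by $t^2$ and letting $t\to0$ gives $(X+\bar X)^2u\le C$ on $Y^\circ\cap\{u\le1\}$. The same holds for $iX$, and
\[
(X+\bar X)^2u+(iX-i\bar X)^2u=4X\bar Xu=4|X|^2_\omega.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
$(3)\Rightarrow(1)$. Let $u$ be given by \eqref{defu}. In view of Prop.~\ref{C0}, we only need to show that $u$ is smooth near each $y\in Y_\reg$. By homogeneity we may assume $u(y)<1$. Near $y$, $dV$ is the squared modulus of a holomorphic volume form. So there are coordinates in which $dV=(\ddb|z|^2)^n$, and then $\det(u_{j\bar l})=1$ on $Y^\circ$.

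Since $Y$ is affine, there are $n$ algebraic vector fields that form a frame near $y$. Prop.~\ref{C2} thus bounds $(u_{j\bar l})$ from above on $Y^\circ$, and the equation bounds it from below:
\[
C^{-1}\,\mathrm{Id}\le(u_{j\bar l})\le C\,\mathrm{Id}.
\]
The continuous function $C|z|^2-u$ is psh outside a proper analytic subset, hence psh. So the Euclidean Laplacian of $u$ is a bounded function, and $u\in W^{2,p}_{\mathrm{loc}}$ for all $p<\infty$.

As in \cite{Wan12}, we pass to a uniformly elliptic real equation. Let $A$ range over the Hermitian matrices with $\det A=1$ and $C^{-1}\mathrm{Id}\le A\le C\,\mathrm{Id}$. Then
\[
\inf_A\tr\big(A\,(u_{j\bar l})\big)=n\quad\text{almost everywhere},
\]
by the arithmetic--geometric mean inequality, with equality at $A=(u_{j\bar l})^{-1}$. This equation is concave and uniformly elliptic. By Thm.~\ref{local}(b), $u$ is $C^{2,\alpha}$. Schauder estimates for $\det(u_{j\bar l})=1$ then show that $u$ is smooth.

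$(1)\Rightarrow(2)$. This is Thm.~\ref{LWX}.

$(2)\Rightarrow(3)$. For $\zeta\in\Ncal$, the product configurations defined by $\zeta$ and $-\zeta$ have opposite Futaki invariants. Both are nonnegative, so both vanish. Hence $\xi$ is a critical point of $\sprod{\beta,\cdot}^n\vol$, and Lem.~\ref{bary} applies.
\end{proof}

\begin{rmk}
One can also prove $(1)\Rightarrow(3)$ without K-stability, so that Thm.~\ref{LWX} is only needed for the continuous potential constructed above. Let $u$ be as in Defn.~\ref{defCY}. The upper bound in \eqref{comparable} follows from homogeneity. Suppose that $\lambda_i$ spans an edge of $\Ccal$. Choose $\zeta\in\Ncal$ that is nonnegative on $\Ccal$ and vanishes there exactly on this edge. For $y\in Y^\circ$, the function $z\mapsto u(z^\zeta y)$ extends to a radial subharmonic function on $\Cbb$. By $K$-invariance and homogeneity, its value at $0$ is $c|y_i|^{2/a_i}$ with $c>0$. So $u\ge c|y_i|^{2/a_i}$ for each edge, which gives the lower bound in \eqref{comparable}.

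Now define $\phi$ by \eqref{defu}. It is strictly convex and differs from the support function of $\Delta$ by a bounded function. Hence $\nabla\phi$ is a diffeomorphism onto $\Int\Delta$, and $g(\nabla\phi)\det D^2\phi=ce^{-\phi}$. It follows that $e^{-\phi}$ is integrable and $\int_\Delta qg\,dq=c\int_Ee^{-\phi}\nabla\phi=0$.
\end{rmk}

\subsection{Variational solution of the real equation}\label{variational}

We now prove Thm.~\ref{real}. The case $m=0$ is trivial, so let $m\ge1$. In this part $x$ denotes a point of $E$. The probability measure $\mu=g\,dq$ on $\Delta$ has barycenter $0$, so $0\in\Int\Delta$.

\subsubsection{Weak solution}
We minimize the functional of Berman--Berndtsson \cite{BB13} and Cordero-Erausquin--Klartag \cite{CK15}, normalizing convex functions at an interior point as in \cite{Don02}. Its coercivity needs neither Pr\'ekopa's nor Santal\'o's inequality.

\begin{lem}\label{weak}
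There is a convex function $\phi:E\to\Rbb$, with $\partial\phi(E)\subset\Delta$ and $\phi^*$ finite on $\Int\Delta$, such that $\nu=e^{-\phi}dx$ satisfies
\begin{equation}\label{alex}
\mu(\partial\phi(S))=\nu(S)\quad\text{for every compact }S\subset E.
\end{equation}
\end{lem}

\begin{proof}
For $v$ continuous and bounded below on $\Int\Delta$, put
\[
v^*(x)=\sup_{q\in\Int\Delta}\big(\sprod{q,x}-v(q)\big),\qquad\Dcal(v)=\int v\,d\mu-\log\int_Ee^{-v^*}dx\in(-\infty,+\infty].
\]
Replacing $v$ by its convex envelope preserves $v^*$ and does not increase $\Dcal$. Adding an affine function to $v$ preserves $\Dcal$, because $\mu$ has barycenter $0$. So there is a minimizing sequence of convex functions $v_j\ge0$ with $v_j(0)=0$.

Let $A_j=\int v_j\,d\mu$. The value of $v_j$ at the center of a ball is at most its mean over the ball. Hence $v_j\le CA_j$ on each compact subset of $\Int\Delta$, with $C$ depending on the subset. By convexity and $v_j(0)=0$, we get $v_j\le1$ on the ball of radius $c/(1+A_j)$ about $0$. Therefore
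\[
v_j^*(x)\ge\frac{c|x|}{1+A_j}-1,\qquad\Dcal(v_j)\ge A_j-m\log(1+A_j)-C.
\]
So $A_j$ is bounded, and a subsequence of $(v_j)$ converges locally uniformly to a convex function $v\ge0$. We have $\liminf v_j^*\ge v^*$ and $e^{-v_j^*}\le e^{1-c|x|}$. Fatou's lemma, applied to both integrals, shows that $v$ minimizes $\Dcal$. Put $\phi=v^*$, and add a constant to $v$ so that $\nu(E)=1$. Clearly $\partial\phi(E)\subset\Delta$, and $\phi^*\le v$ on $\Int\Delta$.

Let $\chi\in C(\Delta)$ and $\phi_s=(v+s\chi)^*$, so that $|\phi_s-\phi|\le|s|\sup|\chi|$. Let $x$ be a point where $\phi$ is differentiable. Every maximizing sequence in the definition of $v^*(x)$ converges to $\nabla\phi(x)$, because its limit points are subgradients at $x$. Let $q_s$ attain the supremum defining $\phi_s(x)$ up to $s^2$. Then $q_s\to\nabla\phi(x)$ as $s\to0$, and
\[
-s\chi(\nabla\phi(x))\le\phi_s(x)-\phi(x)\le-s\chi(q_s)+s^2.
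\]
By dominated convergence,
\[
0=\frac d{ds}\Big|_{s=0}\Dcal(v+s\chi)=\int\chi\,d\mu-\int\chi(\nabla\phi)\,d\nu.
\]
Thus $\nabla\phi$ pushes $\nu$ forward to $\mu$. A subgradient of $\phi$ at two distinct points lies on $\partial\Delta$ or is a point where $\phi^*$ is not differentiable. Such points form a $\mu$-null set. So $(\nabla\phi)^{-1}(\partial\phi(S))$ equals $S$ up to a $\nu$-null set, which gives \eqref{alex}.
\end{proof}

\subsubsection{Regularity}
As $g$ may vanish on $\partial\Delta$, we must keep $\partial\phi$ away from $\partial\Delta$ before applying Thm.~\ref{local}(a). The next proof is a special case of Caffarelli's localization argument, in its form for doubling measures \cite{JS22,FJ23}.

The weight $g$ is a product of $n-r$ affine functions that are nonnegative on $\Delta$, and $m=r-1$. Hence
\begin{equation}\label{doubling}
\mu\big((1-t)p+tA\big)\ge t^{n-1}\mu(A)\qquad\text{for }p\in\Delta,\ 0<t\le1\text{ and compact }A\subset\Delta.
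\end{equation}

\begin{lem}\label{interior}
The function $\phi$ of Lem.~\ref{weak} satisfies $\partial\phi(E)\subset\Int\Delta$.
\end{lem}

\begin{proof}
We regard elements of $E^*$ as linear functions. Suppose that $p\in\partial\Delta$ and that $\Sigma=\{x:p\in\partial\phi(x)\}$ is nonempty. Since $\phi\to+\infty$ at infinity, it has a minimum on $\Sigma$. After a translation, this minimum is at $0$. Put $\phi_0=\phi-\phi(0)$. Then $\phi_0\ge p$, with equality exactly on $\Sigma$, and $p\ge0$ on $\Sigma$. Let $x_1$ be an outer normal to $\Delta$ at $p$, scaled so that $p(x_1)=1$. As $\partial\phi(E)\subset\Delta$, we have $\phi_0(x_1)\le1$, so $x_1\in\Sigma$.

For $0<\eps<1$, set
\[
q=(1-\eps)p,\qquad f=\phi_0-q-\eps=(1-\eps)(\phi_0-p)+\eps(\phi_0-1),\qquad S=\{f\le0\}.
\]
We have $f(0)=-\eps$ and $f(x_1)=0$. The convex body $S$ lies in the fixed compact set $\{\phi_0\le1\}$. As $\eps\to0$, points of $S$ can accumulate only on $\Sigma$. Given $R\ge1$, we can thus fix $\eps$ so that $p\ge-1/R$ on $S$. Then $f\ge\eps p-\eps\ge-2\eps$ on $S$.

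Give $E^*$ the norm $\|a\|=(\max_Sa-\min_Sa)/\eps$, and let $B$ be the closed unit ball with center $q$. We compare $\nu(S)$ with $\mu(B)$ in two ways.

\emph{a) Lower bound.} If $\max_Sa\le\eps$, then $f-a\ge-\eps=(f-a)(0)$ on $\partial S$. So $f-a$ has an interior minimum, and $q+a\in\partial\phi(S)$. The condition on $a$ is convex. It holds when $\|a\|\le1$, and for $a_0=-R\eps p$. Moreover $\|a_0\|\ge R$, since $0,x_1\in S$. Hence $\partial\phi(S)\subset\Delta$ contains the balls $(1-t)B+t(q+a_0)$ for $0\le t\le1$. Those with $t=0,3/R,6/R,\dots$ and $t\le1/2$ are disjoint. By \eqref{alex} and \eqref{doubling},
\[
\nu(S)\ge\frac R6\,2^{1-n}\mu(B).
\]

\emph{b) Upper bound.} Let $z$ be the centroid of $S$, and $S'=(S+z)/2$. If $x\in S'$ and $q+a\in\partial\phi(x)$, then $x+(S-z)/2\subset S$. Since $-2\eps\le f\le0$ on $S$, we get $\max_Sa-a(z)\le4\eps$. Minkowski's inclusion $z-S\subset m(S-z)$ now gives $\|a\|\le4(m+1)=4r$. So the homothety with center $q$ and ratio $1/(4r)$ maps $\partial\phi(S')$ into $B$. Since $\phi$ is bounded on $\{\phi_0\le1\}$, \eqref{alex} and \eqref{doubling} give
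\[
0<\nu(S)\le C\nu(S')\le C(4r)^{n-1}\mu(B),
\]
with $C$ independent of $R$ and $\eps$. This contradicts a) when $R$ is large.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{real}]
Let $W=\{\phi\le R\}$ with $R>\min\phi$. The set $\partial\phi(W)$ is compact, and it lies in $\Int\Delta$ by Lem.~\ref{interior}. So $g$ is bounded between positive constants on it. By \eqref{alex}, the measure $S\mapsto|\partial\phi(S)|$ is comparable to Lebesgue measure on $W$. Thm.~\ref{local}(a) shows that $\phi$ is locally $C^{1,\alpha}$ in $\Int W$. The density of this measure is then the locally H\"older function $e^{-\phi}/g(\nabla\phi)$. Hence $D^2\phi$ is locally H\"older and \eqref{realMA} holds. Schauder estimates show that $\phi$ is smooth in $\Int W$, and $R$ is arbitrary.
\end{proof}

\section{Examples}\label{examples}

\subsection{A regular cone}

\begin{ex}
Let $G=SL_3$ and $Y=\{(y_1,y_2)\in\Cbb^3\oplus(\Cbb^3)^*:\sprod{y_2,y_1}=0\}$, so that $n=5$. In the basis of fundamental weights, $\Ccal=\Rbb_{\ge0}^2$, $P=p_1p_2(p_1+p_2)$ and $\beta=(2,2)$. By symmetry the minimizer is $\xi=(5/4,5/4)$. The function $u=(e^{x_1}+e^{x_2})^{4/5}$ satisfies $P(\nabla u)\det D^2u=ce^{2x_1+2x_2}$. By \eqref{MA}, we recover the standard potential $|y|^{8/5}$ of the quadric cone.
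\end{ex}

\subsection{An irregular cone}

\begin{ex}
Let $Y$ be the anticanonical cone over the blow-up of $\Pbb^2$ at a point, with $G=SL_2\times\Cbb^*$. Here $n=3$, $\Ccal$ is spanned by $(1,1)$ and $(3,1)$, $P=p_1$ and $\beta=(2,1)$. Let $a$ and $b$ be the values of $\xi$ on the two generators. The normalization is $a+b=6$, and the volume is proportional to $(3a+b)/(a^2b^2)$. The minimum is at $a=\sqrt{13}-1$, so the Reeb vector is irregular. This is the cone over the Sasaki--Einstein manifold $Y^{2,1}$ of \cite{GMSW04}.
\end{ex}

\end{document}
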